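\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mtx}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Rank-Two Nonincreasing Maps]{A Short Proof of the Classification of Rank-Two Nonincreasing Maps between Matrix Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Huang and Tsai that a linear map $\phi$ between rectangular matrix spaces has one of six forms if $\rank A\le2$ implies $\rank\phi(A)\le2$.
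The proof works over every field with at least three elements.
It does not use Chow rank, earlier preserver theorems, or the classification of matrix spaces of bounded rank.
Its main tool is the factorization of a rank-one matrix of polynomials as a column times a row, and the forms are read off from the degrees of the factors.
\end{abstract}

\maketitle

\section{Introduction}

A basic linear preserver problem is to describe the linear maps that respect a bound on the rank of a matrix. The standard examples are
\[
A\longmapsto MAN,\qquad A\longmapsto MA^\top N,
\]
which go back to the work of Marcus and Moyls \cite{MM} on rank preservers. Botta \cite{Botta} showed that a linear map sending rank-one matrices to matrices of rank at most one is either standard or takes all its values with a fixed column factor or a fixed row factor. Huang and Tsai \cite[Theorem~4.1]{HT} solved the corresponding problem for rank two over fields with at least five elements, and found six forms. This paper gives an elementary proof of their theorem.

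Throughout, $\F$ is a field of any characteristic with $|\F|\ge3$, except in Example~\ref{ex:F2}. The space of $m\times n$ matrices is denoted by $\M_{m,n}(\F)$, or by $\M_n(\F)$ when $m=n$. A linear map $\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)$ is called \emph{rank-$k$ nonincreasing} if
\[
\rank A\le k\quad\Longrightarrow\quad\rank\phi(A)\le k.
\]
The \emph{upper rank} of a matrix space is the largest rank of its members.

Two routes to the rank-two classification are known. The proof in \cite{HT} relies on Botta's theorem, on the generators of a determinantal ideal, and on the fact that the $3\times3$ determinant has Chow rank five. It determines the possible shapes of two off-diagonal blocks separately and then matches them in four cases.

The other route starts from a dichotomy that holds for all $k$: a rank-$k$ nonincreasing map is standard or has image of upper rank at most $k$. This is due to Loewy \cite{Loewy,LoewyII} for infinite fields and to Huang \cite[Theorem~1.1]{Huang} for all fields. Huang's proof first classifies the rank-$k$ nonincreasing maps into $\M_{k+1}(\F)$ that take an invertible value, using the theorem on linear preservers of invertibility. It then reduces the general case to this one and applies Botta's theorem. To reach the six forms, one must still add the classification of spaces of upper rank two by Atkinson and Lloyd \cite{AL,Atkinson}. This route already covers $|\F|\ge3$, so what is new here is the proof and not the statement.

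Our proof of the classification, Theorem~\ref{thm:main}, uses none of these theorems. It needs only unique factorization of polynomials and the description of the determinant as an alternating form. If no rank-one matrix has an image of rank two, we factor $\phi(xy^\top)$ as a column times a row and compare degrees. Otherwise, we use a rank-one matrix $A_0$ with $\rank\phi(A_0)=2$ twice: first to produce a zero block and a cubic identity, and then to translate that identity by $A_0$. The resulting quadratic identity says that the two off-diagonal blocks \emph{together} form a polynomial matrix of rank at most one. The same factorization now applies. When both blocks are nonzero it gives a single normal form, \eqref{eq:normal}, which contains the two remaining forms.

Several ingredients come from earlier work, although all are proved below. The normalization in Step~1 is that of \cite{HT}, where coprimality of linear forms is also used to solve the cubic identity. Lemma~\ref{lem:cubic} and the kernel argument that proves it are due to Huang; see \cite[Lemmas~2.1 and~2.2]{Huang} and the observation following them. For a space already known to have upper rank two, the identities \eqref{eq:identities} are an instance of the Flanders--Atkinson lemma \cite{Flanders,Atkinson}, and are derived by the same translation in \cite{Pazzis}. The factorization in Lemma~\ref{lem:factor} is standard algebra, and related degree counts for spaces of low rank appear in Eisenbud and Harris \cite{EH}. Our contribution is to combine these ingredients so that one computation gives both the rank-two dichotomy and the structure of the image.

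Section~2 contains two elementary facts about polynomials. Section~3 derives the rank-one classification from them. Section~4 states the rank-two classification, shows by an example that it fails over $\F_2$, and then gives one auxiliary lemma and the proof.

\section{Polynomial identities and rank-one factorization}

The size of the field enters only through the following lemma.

\begin{lemma}\label{lem:vanish}
Let $f\in\F[x_1,\ldots,x_N]$ have degree at most two in each variable, or be a cubic form. If $f$ vanishes on $\F^N$, then $f=0$.
\end{lemma}

\begin{proof}
In the first case use induction on $N$ and the fact that a nonzero polynomial of degree at most two in one variable cannot have three roots. For a cubic form, the value at the $i$th standard basis vector is the coefficient of $x_i^3$. These coefficients are therefore zero, and the first case applies.
\end{proof}

Let $R$ be a polynomial ring over $\F$. Call two vectors over $R$ \emph{parallel} if they are linearly dependent over the field of fractions. Call a nonzero vector \emph{primitive} if its entries have no nonconstant common factor. The zero polynomial is regarded as homogeneous of every degree.

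\begin{lemma}\label{lem:factor}
The following hold over $R$.
\begin{enumerate}
\item Every vector parallel to a primitive vector $w$ equals $\ell w$ for some $\ell\in R$.
\item Every nonzero matrix $H$ whose columns are pairwise parallel equals $wz^\top$, for vectors $w,z$ over $R$ with $w$ primitive. If the entries of $H$ are homogeneous of degree one in some set of variables, then in these variables the entries of one factor are homogeneous of degree one and those of the other have degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the vector as $(g/h)w$ with $g,h\in R$ coprime. Then $h$ divides every entry of $w$, so $h$ is constant.

(2) Divide a nonzero column of $H$ by the greatest common divisor of its entries to get $w$, and apply (1) to each column. For the last assertion, let $w_i$ and $z_j$ be any nonzero entries. Their product is homogeneous of degree one in the given variables, so both are homogeneous and their degrees add up to one.
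\end{proof}

\section{Rank-one nonincreasing maps}

Botta proved the next theorem for all fields. For $|\F|\ge3$ it follows at once from Section~2.

\begin{theorem}[Botta \cite{Botta}]\label{thm:one}
A rank-one nonincreasing linear map $\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)$ is given by one of the formulas
\[
\phi(A)=MAN,\qquad MA^\top N,\qquad u\,g(A)^\top,\qquad h(A)\,v^\top,
\]
where $M,N$ are fixed matrices, $u,v$ are fixed vectors, and $g,h$ are vector-valued linear maps.
\end{theorem}

\begin{proof}
Assume $\phi\ne0$, and let $x,y$ be columns of $m$ and $n$ indeterminates. The entries of $\phi(xy^\top)$ are bilinear in $x$ and $y$, and its $2\times2$ minors are zero by Lemma~\ref{lem:vanish}. Lemma~\ref{lem:factor} gives $\phi(xy^\top)=wz^\top$, where one factor is linear in $x$ and the other is free of $x$, and likewise for $y$. There are four possibilities:
\[
w=Mx,\ z=N^\top y;\qquad w=My,\ z=N^\top x;\qquad w\text{ constant};\qquad z\text{ constant}.
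\]
They give the four formulas for $A=xy^\top$, and hence for all $A$ by linearity.
\end{proof}

\section{Rank-two nonincreasing maps}

\subsection{The rank-two classification}

Let $\Alt_3(\F)$ denote the space of $3\times3$ matrices $S$ with $S^\top=-S$ and zero diagonal. The following is \cite[Theorem~4.1]{HT}, where it is stated for $|\F|\ge5$ and $\min\{m,n,p,q\}\ge2$.

\begin{theorem}\label{thm:main}
Let $|\F|\ge3$. A linear map $\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)$ is rank-two nonincreasing if and only if at least one of the following holds.
\begin{enumerate}
\item $\phi(A)=MAN$, with $M\in\M_{p,m}(\F)$ and $N\in\M_{n,q}(\F)$.
\item $\phi(A)=MA^\top N$, with $M\in\M_{p,n}(\F)$ and $N\in\M_{m,q}(\F)$.
\item $\phi(A)=\delta(A)V^\top$, with $V\in\M_{q,2}(\F)$ and $\delta$ a linear map into $\M_{p,2}(\F)$.
\item $\phi(A)=U\eta(A)^\top$, with $U\in\M_{p,2}(\F)$ and $\eta$ a linear map into $\M_{q,2}(\F)$.
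\item $\phi(A)=u\rho(A)^\top+\tau(A)v^\top$, with $u\in\F^p$, $v\in\F^q$, and $\rho,\tau$ linear maps into $\F^q$ and $\F^p$, respectively.
\item $p,q\ge3$ and
\[
\phi(A)=M\mtx{\gamma(A)&0\\0&0}N,
\]
with $M\in\GL_p(\F)$, $N\in\GL_q(\F)$, and $\gamma$ a linear map into $\Alt_3(\F)$.
\end{enumerate}
\end{theorem}

Sufficiency is clear over any field. Forms (1) and (2) never increase rank, the values in (3)--(5) are sums of two matrices of rank at most one, and every matrix in $\Alt_3(\F)$ is singular. Necessity is proved in Subsection~\ref{subsec:proof}.

\subsection{An example}

The hypothesis on the field cannot be removed. The example uses the diagonal part of a known exceptional space over $\F_2$; see \cite{Pazzis}.

\begin{example}\label{ex:F2}
Define $\phi:\M_2(\F_2)\to\M_3(\F_2)$ by
\[
\phi(A)=\diag(a_{11},\,a_{12},\,a_{11}+a_{12}).
\]
Every value has a zero on the diagonal, so $\phi$ is rank-two nonincreasing. If $\phi$ had one of the six forms, its linear extension to $\F_4$ would have the same form and would be rank-two nonincreasing. But for $\omega\in\F_4\setminus\F_2$, this extension sends the rank-one matrix $\left(\begin{smallmatrix}1&\omega\\0&0\end{smallmatrix}\right)$ to the invertible matrix $\diag(1,\omega,1+\omega)$.
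\end{example}

\subsection{An auxiliary lemma}

\begin{lemma}[Huang \cite{Huang}]\label{lem:cubic}
Let $\psi:\M_{m,n}(\F)\to\M_3(\F)$ be linear and not surjective. If $\det\psi(A)=0$ whenever $\rank A\le2$, then $\det\psi(A)=0$ for all $A$.
\end{lemma}

\begin{proof}
Otherwise, take $A$ of least rank $r\ge3$ with $\det\psi(A)\ne0$. Write $A=UV^\top$, where $U$ and $V$ have $r$ columns, and put
\[
\theta(Y)=\psi(UYV^\top),\qquad Y\in\M_r(\F).
\]
The cubic form $\det\theta(Y)$ is nonzero at $I_r$ and, by minimality, vanishes at every singular $Y$. In particular, it vanishes when any row of $Y$ is zero. By Lemma~\ref{lem:vanish}, each of its monomials contains a variable from every row. Thus $r=3$ and the form is linear in each row. It also vanishes when two rows agree, so
\[
\det\theta(Y)=\kappa\det Y,\qquad\kappa\ne0.
\]
The endomorphism $\theta$ of $\M_3(\F)$ is not surjective, so $\theta(Z)=0$ for some $Z\ne0$. Hence $\det(Y+Z)=\det Y$ for all $Y$. Write $Z=P\diag(I_s,0)Q$ with $P,Q$ invertible and $s\ge1$. Then $Y=P\diag(0,I_{3-s})Q$ is singular while $Y+Z$ is invertible, a contradiction.
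\end{proof}

\subsection{Proof of the classification}\label{subsec:proof}

Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Note that $J^2=-I_2$, and that two vectors $g,h$ of length two are parallel exactly when $g^\top Jh=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be rank-two nonincreasing. If it is rank-one nonincreasing, then Theorem~\ref{thm:one} gives one of the forms (1)--(4). If $q=2$ or $p=2$, then (3) or (4) holds trivially. We may therefore assume that $\rank\phi(A_0)=2$ for some rank-one matrix $A_0$, and that $p,q\ge3$.

\medskip\noindent\emph{Step 1: normalization.}
Each of the six forms is preserved when $\phi$ is multiplied on either side by a fixed invertible matrix. So we may write
\[
\phi(A_0)=\mtx{J&0\\0&0},\qquad \phi=\mtx{G&B\\C^\top&D},
\]
where the blocks are linear functions of $A$ and $G$ is $2\times2$. Replacing $A$ by $A+tA_0$ adds $tJ$ to $G$ and leaves the other blocks unchanged.

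Choose a column $b$ of $B$ and a column $c$ of $C$, and let $d$ be the corresponding entry of $D$. Then
\[
\psi=\mtx{G&b\\c^\top&d}
\]
is a $3\times3$ submatrix of $\phi$. If $A$ has rank one, then $\det\psi(A+tA_0)=0$ for all $t\in\F$. This is a polynomial in $t$ of degree at most two, and its coefficient of $t^2$ is $d(A)$. Hence $d(A)=0$ by Lemma~\ref{lem:vanish}. Every matrix is a sum of rank-one matrices, so $D=0$.

\medskip\noindent\emph{Step 2: two identities.}
Since $d=0$, the map $\psi$ is not surjective, and expansion gives $\det\psi=b^\top JGJc$. By Lemma~\ref{lem:cubic}, this vanishes at every $A$. Subtracting its values at $A$ and at $A+A_0$ gives $b^\top Jc=0$ as well. Thus, for all columns $b$ of $B$ and $c$ of $C$,
\begin{equation}\label{eq:identities}
b^\top Jc=0,\qquad b^\top JGJc=0.
\end{equation}
By Lemma~\ref{lem:vanish}, these are identities in the ring $R$ of polynomials in the entries of $A$. We work over $R$ from now on.

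\medskip\noindent\emph{Step 3: factorization.}
If $B=0$, then only the first two columns of $\phi$ can be nonzero, which gives form (3). Likewise, $C=0$ gives form (4). Assume that $B\ne0$ and $C\ne0$.

By the first identity in \eqref{eq:identities}, every column of $B$ is parallel to every column of $C$. Both matrices have a nonzero column, so all columns of $\mtx{B&C}$ are parallel. By Lemma~\ref{lem:factor}(2),
\[
B=wy^\top,\qquad C=wz^\top,
\]
where $w\in R^2$ is primitive and $y,z\ne0$.

The second identity now gives $w^\top J(GJw)=0$. So $GJw$ is parallel to $w$, and $GJw=-\ell w$ for some $\ell\in R$ by Lemma~\ref{lem:factor}(1). Equivalently, $(G-\ell J)Jw=0$. Thus each row of $G-\ell J$ is parallel to $w^\top$, and the same lemma gives $G-\ell J=aw^\top$ for some $a\in R^2$. We have shown that
\begin{equation}\label{eq:normal}
\phi=\mtx{\ell J+aw^\top&wy^\top\\zw^\top&0}.
\end{equation}
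By Lemma~\ref{lem:factor}(2), the entries of $w$ are either all constants or all linear forms. In both cases $\ell$ is a linear form, because $GJw=-\ell w$. Comparing degrees in \eqref{eq:normal} leaves two possibilities.

\begin{enumerate}
\item[(a)] \emph{$w$ is constant and $a,y,z$ are linear.} Choose $w'\in\F^2$ with $\det\mtx{w&w'}=1$. Then $J=w'w^\top-w{w'}^\top$, so
\[
\phi=\mtx{w\\0}\mtx{-\ell w'\\y}^\top+\mtx{a+\ell w'\\z}\mtx{w\\0}^\top.
\]
This is form (5).

\item[(b)] \emph{$w$ is linear and $a,y,z$ are constant.} Write \eqref{eq:normal} as
\[
\phi=\mtx{I_2&a\\0&z}\mtx{\ell J&-w\\w^\top&0}\mtx{I_2&0\\0&-y^\top}.
\]
The middle factor is a linear map into $\Alt_3(\F)$. The outer factors are constant and have rank three, since $y,z\ne0$. Completing them to matrices $M\in\GL_p(\F)$ and $N\in\GL_q(\F)$ gives form (6).\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Any matrix space of upper rank two is the image of a linear map on some $\M_{1,n}(\F)$. Such a map is rank-two nonincreasing, and it cannot have form (1) or (2), since its image contains a matrix of rank two. Hence the argument above also reproves the classification of these spaces \cite{AL,Atkinson} for $|\F|\ge3$.
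\end{remark}

\end{document}
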